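# WHAT IS THE HURST EXPONENT OF AN ELECTRON MICROGRAPH?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rescaled range (R/S) analysis of high-resolution micrographs of Bi₂Sr₂CaCu₂O₈₊ₓ has given Hurst exponents $H\ne1/2$, and this has been read as a sign of chaos. We determine $H$ exactly for a thin crystal strained by randomly placed point defects, with multiple scattering included to all orders. For almost every specimen, $H=\max(1/2,\,1-\eta/2)$ along a trace parallel to visible lattice fringes, where $\eta$ is an explicit elastic quantity. Apart from aliasing, $H=1/2$ in all other directions. When $H>1/2$ we also find the limit law of R/S. The diffuse background around each reflection with $\eta<1$ has a universal scaling limit, which is an imaginary Gaussian multiplicative chaos.

## 1. Introduction

A lattice image is never exactly periodic, and its Fourier transform shows a diffuse background between the Bragg spots. Kunstelj, Martinis and Knežević [1] applied Hurst's R/S method [2] to traces along the atomic rows of such an image and found $H\neq1/2$. They also saw regular patterns after Fourier filtering, and concluded that image formation is chaotic. Their evidence is empirical and leaves several questions open. What value should $H$ have? Does it persist at large distances? Why should crystallographic directions be special, and what kind of random object is the background?

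Some ingredients of an answer are known. Thermal motion [3] and quenched impurities [4] give a two-dimensional crystal logarithmic displacement fluctuations and power-law Bragg peaks. Krivoglaz's theory [5] expresses the mean kinematic intensity through a Poisson average over defects. The exponent $\eta$ below comes from this tradition. For images, fractional Brownian backgrounds have been used as fitted models [6]. A distinction between rational and irrational directions occurs in the number variance of perfect lattices [7].

Imaginary multiplicative chaos is the renormalized exponential $e^{iv}$ of a logarithmically correlated Gaussian field $v$ [8,9]. The result closest to ours is due to Junnila, Saksman and Webb [9], who obtain it from periodic functions of such a Gaussian field. Camia, Gandolfi, Peccati and Reddy [10] obtain it from a Poisson loop soup whose intensity tends to infinity.

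These results do not cover a micrograph. The displacement is not Gaussian, and the defect density is fixed. Moreover, through multiple scattering, the fringe amplitude depends nonlinearly on the same defects that set the fringe phase. We show that at large distances this dependence reduces to one complex number per reflection. From this we derive the almost sure value of $H$, the law of R/S (Theorem 1), and the law of the background (Theorem 2).

## 2. Theoretical

### 2.1 Basic electron microscopy of a strained thin crystal

Let $\Gamma\subset\mathbb R^2$ be the projected lattice. Reciprocal vectors $G\in\Gamma^*$ satisfy $G\cdot\gamma\in2\pi\mathbb Z$ for $\gamma\in\Gamma$. Write $\langle y\rangle=1+|y|$ and $B_r=\{|y|<r\}$, and let $\|\cdot\|_2$ be the root mean square.

The defects form a Poisson process $\omega$. Each has a position $y\in\mathbb R^2$ and a type, such as its species, depth or orientation. The intensity is area times a finite measure $\nu$ on types. We suppress the type and write $dy$ for this intensity. All bounds are uniform in the type. Put $d\tilde\omega=d\omega-dy$, and let $\theta_x\omega$ be the configuration seen from $x$.

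A defect at $y$ displaces the crystal at $x$ by $K(y-x)\in\mathbb R^2$. We assume
$$|K(y)|\le C\langle y\rangle^{-1},\qquad |\nabla K(y)|\le C\langle y\rangle^{-2},\qquad |K(y)-K_0(y)|\le C|y|^{-2}\quad(|y|\ge1).$$
Here $K_0$ is homogeneous of degree $-1$, with bounded $C^1$ norm on the unit circle. This is the far field of a force dipole in a flat elastic sheet, isotropic or not. The total displacement is
$$u(x)=U+\int[K(y-x)-K(y)]\,d\tilde\omega(y).$$
The mean dilation is absorbed in $\Gamma$. The offset $U$ is uniform on $\mathbb R^2/\Gamma$ and independent of $\omega$. Hence $(u(x)\bmod\Gamma,\ \theta_x\omega)$ is stationary. We assume that the quadratic form
$$\eta(G)=\int d\nu\int_{|e|=1}(G\cdot K_0(e))^2\,de \tag{1}$$
is positive definite. Only finitely many reflections then have $\eta(G)<1$.

For a function $A(\omega)$, let $D_yA$ be its change when a defect is added at $y$. Put
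$$\|A\|=\sup|A|+\sup\langle y\rangle^2|D_yA|,$$
with essential suprema. Our only assumption on the image intensity is that it is real and has the form
$$I(x)=\sum_{G\in\Gamma^*}A_G(\theta_x\omega)\,e^{iG\cdot(x-u(x))},\tag{2}$$
with $\|A_G\|$ decaying faster than every power of $|G|$. This is the representation used in geometric phase analysis [11]. The norm is submultiplicative, so $I^2$ also has the form (2).

The multislice method [12] produces such images. In the deformable-lattice description, slice $k$ imposes the phase
$$\phi_k(x)=V_k(x-u(x))+\int w_k(y-x)\,d\omega(y).$$
Here $V_k$ is real, smooth and $\Gamma$-periodic, and the real defect potential obeys $|w_k(y)|\le C\langle y\rangle^{-3}$. The wave and the image are
$$\Psi_0=1,\qquad\Psi_k=P_k*(e^{i\phi_k}\Psi_{k-1}),\qquad I=|\Psi_M|^2 .$$
The $P_k$ are Schwartz kernels, for example smoothly band-limited Fresnel propagators. The last one includes the aperture and the lens aberrations.

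**Lemma 1.** *For any number $M$ of slices and any potential strength, this image has the form (2). The same holds after averaging over an independent stationary field of thermal displacements added to $u$.*

*Proof.* We have $I(x)=F(x-u(x),\theta_x\omega)$, where $F(s,\omega)$ is the intensity at $z=0$ computed from the phases
$$V_k\big(s+z-[u(z)-u(0)]\big)+\int w_k(y-z)\,d\omega(y).$$
Adding a defect at $y$ changes $u(z)-u(0)$ and the last integral by at most $C\langle z\rangle^3\langle y\rangle^{-2}$. Thus each transmission function, and each of its $s$-derivatives, is bounded and changes by at most a constant times $\langle z\rangle^3\langle y\rangle^{-2}$. These two properties survive multiplication, convolution with a Schwartz kernel, and thermal averaging. Hence every $s$-derivative of $F$ has bounded norm $\|\cdot\|$, and the Fourier series in $s$ gives (2). ∎

We use two standard facts about Poisson processes [13]. With $\psi(s)=e^{-is}-1+is$ and real $h\in L^2$,
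$$E\,e^{-i\int h\,d\tilde\omega}=\exp\int\psi(h)\,dy,\qquad \operatorname{Var}A\le\int E|D_yA|^2\,dy.\tag{3}$$

### 2.2 Correlations in the image at large distances

Fix $G$, and write $\eta=\eta(G)$, $f=G\cdot K$ and $f_0=G\cdot K_0$. Define
$$J_A(x)=A(\theta_x\omega)e^{-iG\cdot u(x)},\qquad C_A(x)=E\big[J_A(x)\overline{J_A(0)}\big].$$
For $0<\eta<1$ we introduce the renormalized amplitude
$$a(A)=\lim_{R\to\infty}R^{\eta/2}\,E\Big[A\,e^{-i\int_{B_R}f\,d\tilde\omega}\Big]\tag{4}$$
and the function
$$\Xi(x)=\lim_{R\to\infty}\Big[\int_{B_R}f_0(y-x)f_0(y)\,dy-\eta\log R\Big].$$
The second limit exists because $f_0(y-x)-f_0(y)=O(|y|^{-2})$ at infinity. Scaling gives $\Xi(sx)=\Xi(x)-\eta\log s$ for $s>0$. The function $\Xi$ is even. It is also $C^1$ away from $0$: separate the two singularities by a partition of unity, and differentiate the regular factor near each.

**Lemma 2.** *Let $\|A\|\le1$ and $t=|x|>0$.*

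*(a) If $0<\eta<1$, the limit (4) exists, $a(1)\ne0$, and*
$$C_A(x)=|a(A)|^2e^{\Xi(x)}+O(1/t).$$

*(b) If $\eta\ge1$, then $|C_A(x)|\le C\langle G\rangle^4/t$, with $C$ independent of $G$. For $G=0$ this bound holds with $A$ replaced by $A-EA$.*

*Proof.* We may take $t\ge16$. For $r=1,2,4,\dots$, let $A_r$ be the conditional expectation of $A$ given the defects in $B_r$. Put $\Delta_1=A_1$ and $\Delta_r=A_r-A_{r/2}$. The inequality in (3), applied to the defects outside $B_r$, gives
$$\|A-A_r\|_2\le C/r,\qquad\|\Delta_r\|_2\le C/r.\tag{5}$$

Choose a power of two $\rho\in(t/8,t/4]$. Replacing $A$ by $A_\rho$ at both points changes $C_A(x)$ by $O(1/t)$. The defects in $B_\rho$, in $x+B_\rho$, and elsewhere are independent. This settles $G=0$.

In general,
$$G\cdot(u(x)-u(0))=\int[f(y-x)-f(y)]\,d\tilde\omega.$$
In coordinates centred on the two discs, the integrand is $f+g_1$ and $-(f+g_2)$ respectively, where $|g_i|\le C|G|/t$. For any $g$ obeying this bound, put
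$$p_r(g)=E\,e^{-i\int_{B_r}(f+g)d\tilde\omega}\ne0,\qquad \alpha(A,g)=\frac{E\big[A\,e^{-i\int_{B_\rho}(f+g)d\tilde\omega}\big]}{p_\rho(g)}.$$
Independence gives
$$C_A(x)=\alpha(A,g_1)\,\overline{\alpha(A,g_2)}\;C_1(x)+O(1/t),\tag{6}$$
where $C_1$ is the correlation for $A=1$.

*Part (b).* We have $|C_1(x)|\le|p_\rho(g_1)p_\rho(g_2)|$, and
$$|p_\rho(g)\alpha(A,g)|\le\sum_{r\le\rho}\|\Delta_r\|_2\exp\Big(-\int_{r<|y|<\rho}[1-\cos(f+g)]\,dy\Big).$$
Let $\beta=\langle G\rangle^2$ and keep only the annulus $r\beta<|y|<\rho/\beta$. On it,
$$1-\cos(f+g)\ge\tfrac12f_0^2-C\beta|y|^{-3}-C\beta(t|y|)^{-1}-C\beta^2|y|^{-4}.$$
The last three terms have integrals bounded uniformly in $G$. Since $\eta\ge1$, the exponential is at most $C(\beta^2r/\rho)^{1/2}$. This bound is trivial when the annulus is empty. By (5) the sum is at most $C\beta t^{-1/2}$, and (6) gives (b).

*Part (a).* Constants may now depend on $G$. From $\psi(s)=-s^2/2+O(|s|^3)$ we get
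$$\int_{B_r}\psi(f)\,dy=-\tfrac\eta2\log r+c+O(1/r).\tag{7}$$
Thus $r^{\eta/2}p_r(0)\to p:=e^c$, and $a(1)=p\neq0$. Since $|\psi'(s)|\le|s|$, we also have $p_r(g)=p_r(0)e^{O(r/t)}$ for $1\le r\le\rho$.

Suppose that $Q$ depends only on the defects in $B_r$, where $1\le r\le\rho$. The contribution of the annulus then cancels in the ratio defining $\alpha$:
$$\alpha(Q,g)=\frac{E\big[Qe^{-i\int_{B_r}(f+g)d\tilde\omega}\big]}{p_r(g)}.$$
For $g=0$ this ratio equals $a(Q)/p$. Using $\|\int_{B_r}g\,d\tilde\omega\|_2\le Cr/t$, we obtain
$$|a(Q)|\le C\|Q\|_2\,r^{\eta/2},\qquad \alpha(Q,g)=\frac{a(Q)}p+O\big(\|Q\|_2\,r^{1+\eta/2}/t\big).\tag{8}$$

Apply this to each $\Delta_r$. The series $\sum_r a(\Delta_r)$ converges geometrically. Its sum is the limit (4), because replacing $A$ there by $A_r$ with $R/2<r\le R$ costs $O(R^{\eta/2-1})$. Summing (8) gives
$$\alpha(A,g)=a(A)/p+O(t^{\eta/2-1}).\tag{9}$$

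To compute $C_1$, use (3) and the identity
$$\psi(s-s')=\psi(s)+\overline{\psi(s')}+(e^{-is}-1)(e^{is'}-1)$$
with $s=f(y-x)$ and $s'=f(y)$. The product term differs from $f_0(y-x)f_0(y)$ by at most
$$\frac{C}{|y|\,|y-x|}\Big(\frac1{\langle y\rangle}+\frac1{\langle y-x\rangle}\Big),$$
whose integral is $O(t^{-1}\log t)$. Integrate the identity over $B_R$, use (7), and let $R\to\infty$. The result is
$$C_1(x)=|p|^2e^{\Xi(x)}\big(1+O(t^{-1}\log t)\big).\tag{10}$$
Since $e^{\Xi(x)}$ is of order $t^{-\eta}$, equations (6), (9) and (10) prove (a). ∎

Next we replace the image component by a smoothed phase factor with the same amplitude. Let $0<\eta<1$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. For $r\ge1$ put
$$u_r(x)=U+\int\Big[\chi\Big(\frac{y-x}r\Big)K(y-x)-K(y)\Big]d\tilde\omega,\qquad Q_r=e^{i\int(1-\chi(y/r))f(y)\,d\tilde\omega}.$$
Then $J_{Q_r}=e^{-iG\cdot u_r}$, and $Q_r$ depends only on the defects in $B_r$. By (3) and (7),
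$$a(Q_r)=\kappa\,r^{\eta/2}e^{O(1/r)},\qquad\kappa=\exp\Big(-\tfrac12\int_{B_1}(\chi f_0)^2dy\Big).$$
Set $\hat A=a(A)Q_r/a(Q_r)$. Thus $a(\hat A)=a(A)$ and $|\hat A|\le Cr^{-\eta/2}$.

**Lemma 3.** *Let $\lambda$ be counting measure on $\mathbb Zb$ for some vector $b\ne0$ (case $d=1$), or area (case $d=2$). Let $\|A\|\le1$, $L\ge2$ and $1\le r\le L$. If $|\varphi|\le1$ and $\varphi$ is supported in $B_{CL}$, then*
$$L^{\eta-2d}\,E\Big|\int\varphi\,(J_A-J_{\hat A})\,d\lambda\Big|^2\le C'\big[(r/L)^{d-\eta}+L^{\eta-1}\log L\big].\tag{11}$$

*Proof.* For $t\ge16r$, formula (6) applies to $A-\hat A$, since the truncation affects only $A$. By (8) and (9), $\alpha(A-\hat A,g)=O(t^{\eta/2-1}+r/t)$. Hence
$$|C_{A-\hat A}(x)|\le C(r^2t^{-\eta-2}+t^{-1}).$$
Divide the line or the plane into cells of side $16r$. Pairs of points in nonadjacent cells contribute at most $CL^d(r^{d-\eta}+L^{d-1}\log L)$ to the mean square.

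The integral over one cell has mean square at most $Cr^{2d-\eta}$. This follows from $|C_A(x)|\le C\langle x\rangle^{-\eta}$ and $|\hat A|\le Cr^{-\eta/2}$. There are $O((L/r)^d)$ cells. By Cauchy–Schwarz, equal or adjacent cells therefore contribute at most $CL^dr^{d-\eta}$. ∎

We can now identify the limit. Let $W$ be Gaussian white noise with intensity $dy$, independent of $U$, and define
$$v_\varepsilon(x)=U+\int\Big[\chi\Big(\frac{y-x}\varepsilon\Big)K_0(y-x)-\chi(y)K_0(y)\Big]dW(y),$$
$$\mu_{G,\varepsilon}(x)=\kappa^{-1}\varepsilon^{-\eta/2}e^{-iG\cdot v_\varepsilon(x)}.$$
As $\varepsilon\to0$, the field $v_\varepsilon$ becomes logarithmically correlated. The limit of $\mu_{G,\varepsilon}$ is its imaginary multiplicative chaos.

**Proposition 1.** *Let $0<\eta<1$, $\varphi\in C_c^1(\mathbb R^2)$ and $s\ge0$. The limits*
$$\mu_G(\varphi)=\lim_{\varepsilon\to0}\int\varphi\,\mu_{G,\varepsilon}\,dx,\qquad Z_G(s)=\lim_{\varepsilon\to0}\int_0^s\mu_{G,\varepsilon}(s'b)\,ds'$$
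*exist in mean square, and $E|Z_G(2)-2Z_G(1)|^2>0$. If $\|A\|<\infty$, then as $L\to\infty$,*
$$L^{\eta/2-2}\int\varphi(x/L)J_A(x)\,dx\Rightarrow a(A)\mu_G(\varphi),\qquad L^{\eta/2-1}\sum_{1\le j\le Ls}J_A(jb)\Rightarrow a(A)Z_G(s).$$
*The convergence in law is joint for finitely many $G,A,\varphi,s$.*

*Proof.* Fix $\varepsilon\in(0,1)$ and take $r=\varepsilon L$. Write $u_r(Lx)=U'+\int h_L\,d\tilde\omega$, where
$$h_L(x,y)=\chi\Big(\frac{y-Lx}{r}\Big)K(y-Lx)-\chi(y/L)K(y).$$
The variable $U'$ is $U$ plus a function of $\omega$. Modulo $\Gamma$ it is therefore uniform and independent of $\omega$.

For bounded $x$, the function $Lh_L(x,Ly)$ is dominated by $C_\varepsilon\langle y\rangle^{-2}$ and tends to the kernel defining $v_\varepsilon(x)$. By (3), the finite-dimensional laws of $u_r(Lx)$ modulo $\Gamma$ converge to those of $v_\varepsilon(x)$. This holds jointly for finitely many $\varepsilon$. Also
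$$\|u_r(Lx)-u_r(Lx')\|_2\le C|x-x'|/\varepsilon.$$
The integrals and sums can thus be approximated by finite Riemann sums, uniformly for large $L$. This proves both limits with $\hat A$ in place of $A$ and $\mu_{G,\varepsilon}$ in place of $\mu_G$.

Take $A=1$ and apply (11) and Fatou's lemma. The Gaussian integrals for $\varepsilon$ and $\varepsilon'$ differ in $\|\cdot\|_2$ by $O((\varepsilon+\varepsilon')^{(d-\eta)/2})$, so they converge. For general $A$, the error in (11) vanishes when first $L\to\infty$ and then $\varepsilon\to0$. This proves convergence in law.

For fixed $\varepsilon$ the approximants are bounded, so second moments converge too. By (10), an increment of $Z_G$ of length $s$ has mean square $Vs^{2-\eta}$ with $V>0$. The parallelogram law gives
$$E|Z_G(2)-2Z_G(1)|^2=(4-2^{2-\eta})V>0.\qquad∎$$

### 2.3 The Rescaled Range (R/S) analysis of the traces

A densitometer moving in steps $b\in\mathbb R^2\setminus\{0\}$ records
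$$X_j=I(jb)+\zeta_j,\qquad j=1,2,\dots$$
The detector errors $\zeta_j$ are independent, identically distributed and independent of the specimen. They have mean zero, positive variance and a finite third absolute moment.

As in [1], $S(n)$ is the standard deviation of $X_1,\dots,X_n$, and $\bar X_n$ is their mean. The range $R(n)$ is the maximum minus the minimum of $\sum_{j\le l}(X_j-\bar X_n)$ over $l\le n$.

For $0<\eta(G)<1$ put $a_G=a(A_G)$, and call $G$ *visible* if $a_G\ne0$. Call a visible $G$ *persistent* if $G\cdot b\in2\pi\mathbb Z$. Let $\eta_b$ be the least $\eta(G)$ among persistent reflections, and let $\mathcal R$ be the set of those attaining it. If there are none, put $\eta_b=1$.

**Theorem 1.** *Let the image have the form (2), and put $H=1-\eta_b/2$.*

*(a) Almost surely,*
$$\lim_{n\to\infty}\frac{\log[R(n)/S(n)]}{\log n}=H.$$

*(b) Suppose $\eta_b<1$. Put $Z=\sum_{G\in\mathcal R}a_GZ_G$ and $\sigma^2=\operatorname{Var}X_1$. Then*
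$$n^{-H}\frac{R(n)}{S(n)}\Rightarrow\frac1\sigma\Big(\max_{0\le s\le1}-\min_{0\le s\le1}\Big)\big[Z(s)-sZ(1)\big].$$

*Proof.* **Step 1: upper bounds.** Let
$$T(n)=\sum_{j\le n}(X_j-EX_1),\qquad T_G(n)=\sum_{j\le n}e^{ijG\cdot b}J_{A_G}(jb),$$
with $A_0$ centred. Then $T$ is the sum of all the $T_G$ and the accumulated detector noise.

For persistent $G$, Lemma 2(a) gives $\|T_G(n)\|_2\le Cn^{1-\eta(G)/2}$. For every other $G$,
$$\|T_G(n)\|_2^2\le C\langle G\rangle^4\|A_G\|^2\,n\log(n+1).$$
This is immediate from Lemma 2 if $G=0$, $\eta(G)\ge1$ or $a_G=0$. In the finitely many remaining cases $G\cdot b\notin2\pi\mathbb Z$. Summation by parts then gives $\sum_{0<j<n}(n-j)j^{-\eta}e^{ijG\cdot b}=O(n)$, and the bound follows.

The square roots of these bounds are summable over $G$. If $\eta_b=1$, we obtain $\|T(n)\|_2\le C_\beta n^\beta$ for every $\beta>1/2$. If $\eta_b<1$, we obtain
$$T=T^*+T',\qquad T^*=\sum_{G\in\mathcal R}T_G,\qquad\|T^*(n)\|_2\le Cn^H,\qquad\|T'(n)\|_2\le Cn^{H'},$$
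for some $H'\in(1/2,H)$.

Each of these processes has stationary increments. For any such process $Y$ with $Y(0)=0$ and $\|Y(n)\|_2\le Cn^\beta$, $\beta>1/2$, binary decomposition of the index gives
$$\Big\|\max_{l\le2^k}|Y(l)|\Big\|_2\le\sum_{i=0}^k2^{(k-i)/2}\|Y(2^i)\|_2\le C'2^{k\beta}.\tag{12}$$
By Borel–Cantelli, $\max_{l\le n}|Y(l)|=O(n^{\beta+\delta})$ almost surely for each $\delta>0$. Since $R(n)\le4\max_{l\le n}|T(l)|$, we have $R(n)\le n^{H+o(1)}$.

The same estimates give the strong law of large numbers for $I(jb)$ and for $I(jb)^2$. The noise is independent and $I$ is bounded, so $n^{-1}\sum_{j\le n}\zeta_jI(jb)\to0$ almost surely. Hence $S(n)\to\sigma>0$ almost surely.

**Step 2: the limit law.** Let $\eta_b<1$. Proposition 1 gives convergence of the finite-dimensional laws of $n^{-H}T^*(ns)$, linearly interpolated, to those of $Z$. The mean square increments are at most $C|s-s'|^{2H}$ with $2H>1$, so Kolmogorov's criterion gives tightness. By (12), $T'$ is uniformly negligible. The range is a continuous functional of the path, which proves (b).

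**Step 3: the lower bound for $\eta_b=1$.** Define
$$Y(i,l)=T(i+2l)-2T(i+l)+T(i).$$
Second differences annihilate linear functions. Therefore
$$R(n)\ge\tfrac12|Y(i,l)|\qquad\text{whenever }i+2l\le n.\tag{13}$$
Given the specimen, $Y(0,l)$ is a constant plus a sum of $2l$ independent terms $\pm\zeta_j$. For $0<\delta<1/2$, the Berry–Esseen theorem gives
$$P\big(|Y(0,l)|\le l^{1/2-\delta}\big)\le Cl^{-\delta}.$$
This is summable along $l=2^k$. With (13), it proves (a) in this case.

**Step 4: the lower bound for $\eta_b<1$.** Let $Y_G$ and $Y^*$ be the second differences of $T_G$ and $T^*$. Fix $G\in\mathcal R$ and a small $\delta>0$. For $l=2^k$ put
$$i_m=m\lceil l^{1+\delta}\rceil,\qquad\xi_m=l^{-H}|Y_G(i_m,l)|,\qquad0\le m<k.$$
The $\xi_m$ have a common law and do not depend on $U$. By Proposition 1 they converge in law to a variable that is not almost surely zero.

We approximate them by independent variables $\hat\xi_m$. First replace $A_G$ by $\hat A_G$, with $r=l^{1-\delta}$. The modulus now depends only on the differences $u_r(jb)-u_r(i_mb)$ within the block. In the integrals defining these differences, discard the region farther than $|b|l^{1+\delta}/3$ from $i_mb$. The remaining discs are disjoint, so the resulting $\hat\xi_m$ are independent and identically distributed.

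By the bound on $\nabla K$, the discarded part has root mean square $O(l^{-\delta})$. Its effect on the normalized sum is $O((l/r)^{\eta_b/2}l^{-\delta})$. Together with (11), this gives
$$\|\xi_m-\hat\xi_m\|_2\le Cl^{-c}\qquad\text{for some }c>0.$$
Consequently there is $c_0>0$ with $P(\hat\xi_m\ge2c_0)\ge c_0$ for large $k$, and
$$P\big(\max_m\xi_m<c_0\big)\le(1-c_0)^k+Ck\,2^{-2ck}.\tag{14}$$

Outside this event, choose the first $m$ with $\xi_m\ge c_0$. The choice depends only on $\omega$. Given $\omega$, the quantity $l^{-H}Y^*(i_m,l)$ is a trigonometric polynomial in $U$. Its frequencies lie in $\mathcal R$, and one coefficient has modulus at least $c_0$. We claim that for some $q$ depending only on $\mathcal R$,
$$P\big(|l^{-H}Y^*(i_m,l)|\le\tau\mid\omega\big)\le C\tau^{1/q}.\tag{15}$$

Choose $\gamma\in\Gamma$ for which the integers $G'\cdot\gamma/2\pi$, $G'\in\mathcal R$, are distinct. Replace $U$ by $U+s\gamma$ with $s$ uniform on $[0,1]$, which does not change its law. For fixed $U$, the modulus is that of a polynomial $c_1\prod_i(z-z_i)$ in $z=e^{-2\pi is}$, of degree at most $q$.

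The coefficient bound gives $c_0\le|c_1|\prod_i(1+|z_i|)$. If the polynomial has modulus at most $\tau<c_0$, then for some $i$,
$$|z-z_i|\le(\tau/c_0)^{1/q}(1+|z_i|).$$
These conditions define a subset of the unit circle of measure $O(\tau^{1/q})$. This proves (15).

Take $\tau=l^{-\delta}$. The probabilities (14) and (15) are summable in $k$. Almost surely, for all large $k$, some block therefore has $|Y^*(i_m,l)|\ge l^{H-\delta}$.

All the blocks lie in $[0,l^{1+2\delta}]$. On this interval $T'=O(l^{(1+2\delta)(H'+\delta)})$ by Step 1, which is $o(l^{H-\delta})$ for small $\delta$. By (13), $R(n)\ge l^{H-\delta}/4$ for all $n\ge l^{1+2\delta}$. Hence
$$\liminf_{n\to\infty}\frac{\log R(n)}{\log n}\ge\frac{H-\delta}{1+2\delta}.$$
Letting $\delta\to0$ completes the proof. ∎

Fix the direction of the trace. Outside a discrete set of step lengths, at which aliasing occurs, a visible $G$ is persistent exactly when $G\perp b$. Thus **$H>1/2$ exactly when the trace is parallel to a family of visible fringes**. There are only finitely many such directions.

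Visible reflections do exist.

**Proposition 2.** *In the multislice model, multiply $\nu$ by a factor $N\to0$. For each fixed $G\ne0$, $\eta(G)\to0$, and $a_G$ tends to the Fourier coefficient $I_G^0$ of the perfect-crystal image. In particular, $G$ is visible at low density whenever $I^0_G\ne0$.*

*Proof.* The form (1) is proportional to $N$. The norm $\|A_G\|$ and the constants in (8) stay bounded as $N\to0$. For $A=A_G-EA_G$, the bounds (5) gain a factor $\sqrt N$. Summing (8) therefore gives $a_G=p\,EA_G+O(\sqrt N)$.

The constant $c$ in (7) is $O(N)$, so $p\to1$. All Poisson integrals in the proof of Lemma 1 tend to zero in probability. Bounded convergence gives $EA_G\to I_G^0$. ∎

As an example, take isotropic dilatation centres with areal density $N$, each adding an area $\Omega$. Then $K_0(y)=-\Omega y/(2\pi|y|^2)$. For fringes of spacing $d_G=2\pi/|G|$, formula (1) gives $\eta(G)=\pi N\Omega^2/d_G^2$. If these are the widest visible fringes parallel to the trace, and there is no aliasing, then
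$$\boxed{\,H=1-\frac{\pi N\Omega^2}{2d_G^2}\,}\tag{16}$$

### 2.4 The Fourier analysis of the diffuse background

To examine the background near the Bragg spot $G$, one transforms a window of size $L$ and reads the result at $G+q/L$. This amounts to integrating $I(x)e^{-iG\cdot x}$ against $\varphi(x/L)$, where $\varphi(x)$ is the window function times $e^{-iq\cdot x}$.

**Theorem 2.** *Let the image have the form (2), let $0<\eta(G)<1$, and let $\varphi\in C_c^1(\mathbb R^2)$. As $L\to\infty$,*
$$L^{\eta(G)/2-2}\int I(x)\,e^{-iG\cdot x}\varphi(x/L)\,dx\Rightarrow a_G\,\mu_G(\varphi).$$
*The convergence is joint for finitely many $G$ and $\varphi$, and all the limits are built from the same $U$ and $W$.*

*Proof.* The term $G$ of (2) has this limit by Proposition 1. Since $\eta(G)<1$, it suffices to show that the other terms contribute $O(L^{3/2})$ to the integral in root mean square.

The constant $EA_0$ contributes $O(L)$, by one integration by parts. After centring $A_0$, the term $G'\ne G$ has mean square
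$$L^2\int\Phi(x/L)\,e^{i(G'-G)\cdot x}\,C_{A_{G'}}(x)\,dx.$$
Here $\Phi\in C_c^1$ is the autocorrelation of $\varphi$, and $C_{A_{G'}}$ is formed with $G'$.

The $O(1/|x|)$ terms of Lemma 2 give at most $C\langle G'\rangle^4\|A_{G'}\|^2L^3$. The square roots of these bounds are summable over $G'$.

For the finitely many $G'$ with $0<\eta'=\eta(G')<1$, there is also the term $|a_{G'}|^2e^{\Xi(x)}$. Its gradient is $O(|x|^{-1-\eta'})$, which is locally integrable in the plane. As $G'\ne G$, one integration by parts bounds its contribution by $O(L^{3-\eta'})$. ∎

## 3. Discussion

For a thin crystal with random point defects, the observation $H\ne1/2$ of [1] becomes an exact law that holds for almost every specimen. The law gives the value of $H$ and singles out the crystallographic directions. A trace along a row drifts slowly onto and off the atoms as the lattice wanders, and this produces its long memory. A trace across the fringes averages the wandering away.

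The limits in Theorems 1(b) and 2 are universal. The defects enter through their far field $K_0$ and their intensity. Multiple scattering, defect cores, thermal averaging and the lens enter only through the numbers $a_G$ and $\sigma$. The defects are static, so their effect survives a long exposure.

The word "chaos" in Theorem 2 refers to a random field and does not imply unstable motion. Both theorems already apply to a single slice. An exponent $H\neq1/2$ is therefore not evidence of dynamical chaos in the microscope.

Two predictions can be tested. At large distances $H$ should return to $1/2$ when the trace is turned away from the fringe directions. Along a row, (16) makes $1-H$ proportional to the areal defect density.

The results are asymptotic statements about a model with a flat film and independently placed defects, and the distances needed to reach the limit may be long. We prove no limit law for R/S when $H=1/2$, and Theorem 2 is restricted to $\eta(G)<1$.

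We have not reanalysed the micrographs of [1]. Their traces do run along atomic rows in a material with excess oxygen. However, the uneven blackening noted there could also affect a finite R/S fit, since slow trends can produce a Hurst effect [14].
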